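\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\arabic*)},font=\normalfont,itemsep=0pt}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cIdem}{\mathrm{cIdem}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\CAlgPr}{\mathrm{CAlg}(\mathcal P\mathrm r^L)}
\newcommand{\gen}[1]{\langle #1\rangle}
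\newcommand{\eps}{\varepsilon}

\title{Short Proofs of the Structure Theorems for Smashing Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang attached an atomic smashing frame to every presentably symmetric monoidal
$\infty$-category. He proved that it is functorial, extends the Balmer frame, is
coherent when the unit is compact, and satisfies recollement. His main application
decomposes the smashing frame of spectra over the primes and embeds it in the product
of the smashing frames of the categories $\Sp_{T(n)}$.

We give short proofs of these theorems in their full generality. The arguments use
only objects of the given category, in place of the theory of dualizable and locally
rigid $\infty$-categories. The two chromatic facts needed for the application are
derived directly from the nilpotence theorem.
\end{abstract}

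\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The smashing ideals of a compactly-rigidly generated tensor-triangulated category form
a frame \cite{BKS20}. It contains the frame of thick ideals of compact objects, which
underlies Balmer's spectrum \cite{Bal05}. The telescope conjecture asks whether the two
frames agree. For spectra they do not \cite{BHLS23}, and in general the larger frame
need not even be spatial \cite{BH26}.

Aoki \cite{Aok23} extended the larger frame to every $\V\in\CAlgPr$ by means of
coidempotent objects. Liang \cite{Lia26} extended the smaller one, and so formulated a
telescope conjecture for every $\V$. His proofs take place one categorical level up. A
smashing ideal is viewed as a coidempotent object among dualizable $\V$-modules, following
\cite{LZ26}, and is then studied with the tools of \cite{Ram24a,Ram24b}. The purpose of
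this paper is to show that his structure theorems can be proved inside $\V$, in a few
pages.

\subsection{Main results}

The three theorems below are due to Liang; our contribution lies in the proofs. We use
none of the results of \cite{Lia26,LZ26,Ram24a,Ram24b}. The descent theorems of
\cite{Lia26}, its results on smashing fields, and its additive applications are not
treated here.

\subsubsection*{The atomic smashing frame}

An \textbf{ideal} of $\V$ is a full subcategory closed under small colimits and under
tensoring with objects of $\V$. We write $\gen S$ for the ideal generated by a set $S$.
A map $\eps\colon c\to\one$ is \textbf{coidempotent} if $c\otimes\eps$ is invertible,
and the ideal $\gen c$ is then called \textbf{smashing}. A smashing ideal is
\textbf{atomic} if it is generated by dualizable objects of $\V$. We write
\[
\cIdem_f(\V)\subset\cIdem(\V)
\]
for the posets of atomic smashing ideals and of all smashing ideals. The
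\textbf{telescope conjecture} for $\V$ asserts that they are equal.

\begin{mainthm}[{\cite[\S\S4.1--4.3]{Lia26}}]\label{A}
Let $\V\in\CAlgPr$.
\begin{enumerate}
\item The poset $\cIdem_f(\V)$ is a subframe of $\cIdem(\V)$, and these subframes
define a subfunctor $\cIdem_f\colon\CAlgPr\to\mathsf{Frm}$ of $\cIdem$.
\item If $\V$ is stable and compactly-rigidly generated, then $\cIdem_f(\V)$ is
naturally isomorphic to the frame $\mathrm{Thick}(\V^\omega)$ of thick ideals.
\item Let $\kappa$ be an infinite regular cardinal and put $G=\V^\kappa\cap\V^d$. If
$\gen G=\V$, then $\cIdem_f(\V)$ is locally $\kappa$-coherent, and its $\kappa$-compact
elements are the $\kappa$-small joins of ideals $\gen g$ with $g\in G$. If $\one$ is
$\kappa$-compact, then $\cIdem_f(\V)$ is $\kappa$-coherent. For $\kappa=\omega$ it is
spatial in both cases.
\end{enumerate}
\end{mainthm}

The proof rests on Proposition~\ref{key}: any set of dualizable or coidempotent objects
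generates a smashing ideal. For dualizable objects in stable categories this goes back to
Miller \cite{Mil92} and Hovey--Palmieri--Strickland \cite[\S3.3]{HPS97}; see also Wolcott
\cite{Wol15}. We observe that a few lines prove it without stability, and that it yields
all the frame operations at once. The compactness argument for (3) is the one used in
\cite{Lia26}.

\subsubsection*{Recollement}

\begin{mainthm}[{\cite[\S\S5.2, 5.4, 5.5]{Lia26}}]\label{B}
Let $\C\in\CAlgPr$ be prestable, and let $\I$ be a smashing ideal of $\C$.
\begin{enumerate}
\item There are natural isomorphisms $\cIdem(\I)\simeq\cIdem(\C)_{\le\I}$ and
$\cIdem(\C/\I)\simeq\cIdem(\C)_{\ge\I}$. The canonical map
$\cIdem(\C)\to\cIdem(\I)\times\cIdem(\C/\I)$ is an embedding of frames, and its image is
the Artin gluing
\[
\{(\mathcal A,\mathcal B)\mid \mathcal B\le\I\vee(\I\backslash\mathcal A)\}.
\]
\end{enumerate}
Suppose further that $\C$ is stable and compactly-rigidly generated, and that $\I$ is atomic.
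\begin{enumerate}[resume]
\item Statement \textup{(1)} holds with $\cIdem_f$ in place of $\cIdem$.
\item The telescope conjecture holds for $\C$ if and only if it holds for $\I$ and for $\C/\I$.
\end{enumerate}
\end{mainthm}

In \cite{Lia26}, part (3) is obtained by computing two gluing functors as internal Homs of
categories. Here it follows from a direct sum decomposition of dualizable objects
(Proposition~\ref{split}). This device is familiar from the decomposition of objects with
disconnected support \cite{Bal07} and from the Mayer--Vietoris triangles of \cite{BF11}.
As in \cite{Lia26}, part (2) uses the Neeman--Thomason theorem.

\subsubsection*{The smashing frame of spectra}

For stable categories we also write $\Idem$ and $\Idem_f$ for the two frames. The symbol
$\prod_p^{/\Q}$ denotes the fiber product, indexed by the primes, over
$\Idem(\Sp_\Q)=\Idem_f(\Sp_\Q)=\{0,\Sp_\Q\}$.

\begin{mainthm}[{\cite[\S6.2]{Lia26}}]\label{C}\leavevmode
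\begin{enumerate}
\item Localization at the primes induces compatible isomorphisms
\[
\Idem(\Sp)\xrightarrow{\ \sim\ }\prod\nolimits_p^{/\Q}\Idem(\Sp_{(p)}),\qquad
\Idem_f(\Sp)\xrightarrow{\ \sim\ }\prod\nolimits_p^{/\Q}\Idem_f(\Sp_{(p)}).
\]
\item For each prime $p$, the functors $L_{T(n)}$ induce an embedding of frames
$\Idem(\Sp_{(p)})\hookrightarrow\prod_{n\ge0}\Idem(\Sp_{T(n)})$. Hence there are embeddings
\[
\Idem(\Sp)\hookrightarrow\prod\nolimits_p^{/\Q}\prod_{n\ge0}\Idem(\Sp_{T(n)})
\hookrightarrow\prod_p\prod_{n\ge0}\Idem(\Sp_{T(n)}).
\]
\item The frame $\Idem(\Sp)$ is spatial if and only if all the frames $\Idem(\Sp_{T(n)})$,
for all $p$ and $n$, are spatial.
\end{enumerate}
\end{mainthm}

Liang glues $p$-local localizations by forming a Bousfield localization and showing, with
the arithmetic square, that it is smashing. He handles the atomic case separately with the
thick subcategory theorem. We glue the kernels instead. These consist of torsion spectra, so
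different primes do not interact, and one argument covers both cases.

For (2) we follow Liang in iterating recollement along the finite chromatic tower. His proofs
of (1) and (2) quote the theorem that a nontrivial smashing localization of $\Sp_{(p)}$ lies
between $L_n^f$ and $L_n$ for some $n$ \cite[Lecture~29]{Lur10}. Only two consequences of that
theorem are needed, and we prove them in Lemma~\ref{chromatic} without using $L_n$. The first
step of the proof is as in Lurie's lecture. A later step recovers $H\Fp$ from infinitely many
Morava $K$-theories, a trick that we regard as folklore.

\subsection{Outline}

\emph{Part I} treats the general theory. Section~\ref{prelim} lists the standard facts we use,
Section~\ref{atomic} proves Theorem~\ref{A}, and Section~\ref{recoll} proves Theorem~\ref{B}.
\emph{Part II} proves Theorem~\ref{C}. From Section~\ref{recoll} it needs only
Lemmas~\ref{open} and~\ref{closed}.

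\subsection{Conventions and notations}

\begin{itemize}[itemsep=0pt]
\item Objects of $\CAlgPr$ are presentably symmetric monoidal $\infty$-categories. Morphisms
are symmetric monoidal functors that preserve colimits.
\item $\V^d$ and $\V^\kappa$ denote the dualizable and the $\kappa$-compact objects. Both are
essentially small, and we treat them as sets. We put $S\otimes T=\{s\otimes t\mid s\in S,\ t\in T\}$.
\item A stable $\V$ is \emph{compactly-rigidly generated} if it is compactly generated and
$\V^\omega=\V^d$.
\item A frame is \emph{locally $\kappa$-coherent} if every element is a join of
$\kappa$-compact elements and these are closed under binary meets. It is
\emph{$\kappa$-coherent} if its top element is also $\kappa$-compact.
\item $u\backslash a$ denotes Heyting implication, the largest $x$ with $x\wedge u\le a$.
\end{itemize}

\part{General Theory}

\section{Preliminaries}\label{prelim}

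This section collects the standard background for Part I.

\subsection{Frames}

Products and subframes of spatial frames are spatial. So are their intervals, since the
interval $[U,W]$ in the topology of a space is the topology of $W\setminus U$. A frame in which
every element is a join of compact elements is spatial \cite[VII.4.3]{Joh82}. We also need the
classical description of Artin gluing.

\begin{lem}\label{artin}
For an element $u$ of a frame $F$, the frame map $F\to F_{\le u}\times F_{\ge u}$ given by
$x\mapsto(x\wedge u,x\vee u)$ is injective, with image $\{(a,b)\mid b\le u\vee(u\backslash a)\}$.
\end{lem}

\begin{proof}
If $(a,b)$ is the image of $x$, then $x\le u\backslash a$. Hence $b\le u\vee(u\backslash a)$, and
distributivity gives $b\wedge(u\backslash a)=x\vee a=x$. Conversely, if $(a,b)$ satisfies the
inequality, then $x=b\wedge(u\backslash a)$ has $x\wedge u=a$ and $x\vee u=b$.
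\end{proof}

\subsection{Ideals and coidempotent objects}

Let $\V\in\CAlgPr$. The ideal $\gen S$ is generated under colimits by the set of objects
$s\otimes v$, with $s\in S$ and $v$ in a generating set of $\V$. It is therefore presentable,
and its inclusion has a right adjoint. Ideals are closed under retracts.

We use the following basic properties of a coidempotent $\eps\colon c\to\one$; see
\cite[\S4.8.2]{HA} and \cite[\S2]{Aok23}. The ideal $\gen c$ consists of the $v$ for which
$\eps\otimes v$ is invertible, and $c\otimes-$ is right adjoint to its inclusion. With the tensor
product of $\V$ and the unit $c$, it is an object of $\CAlgPr$, and $c\otimes-\colon\V\to\gen c$
is a morphism. The coidempotents form a poset in $\V_{/\one}$, which $c\mapsto\gen c$ identifies
with $\cIdem(\V)$. This poset is small \cite[\S3.2]{Aok23}.

The only further input to Part I is the Neeman--Thomason theorem.

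\begin{thm}[{\cite[Theorem~2.1]{Nee92}, \cite[Corollary~4.5.14]{Nee01}}]\label{NT}
Let $\C$ be a compactly generated stable $\infty$-category, and let $\J$ be the localizing
subcategory generated by a set $S\subset\C^\omega$. Then $\J\cap\C^\omega$ is the thick closure
of $S$. The quotient functor $L\colon\C\to\C/\J$ preserves compact objects, and for each compact
$y\in\C/\J$ there is $x\in\C^\omega$ with $Lx\simeq y\oplus\Sigma y$.
\end{thm}

If $\C$ is compactly-rigidly generated and $S\subset\C^\omega$, then $\gen S$ is the localizing
subcategory generated by $S\otimes\C^\omega$. So the theorem applies to every atomic smashing ideal.

\section{The Atomic Smashing Frame}\label{atomic}

In this section we prove Theorem~\ref{A}. Throughout, $\V$ is an arbitrary object of $\CAlgPr$.

\subsection{Generating smashing ideals}

We start with a criterion for recognizing the coidempotent of an ideal.

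\begin{lem}\label{recognize}
Let $\eps\colon c\to\one$ be a map such that $c\in\gen S$ and $s\otimes\eps$ is invertible for all
$s\in S$. Then $\eps$ is coidempotent and $\gen c=\gen S$.
\end{lem}

\begin{proof}
The objects $x$ with $x\otimes\eps$ invertible form an ideal. It contains $S$, and hence $c$.
Moreover $s\simeq s\otimes c\in\gen c$ for all $s\in S$.
\end{proof}

\begin{prop}\label{key}
If every member of a set $S$ is dualizable or coidempotent, then $\gen S$ is smashing.
\end{prop}

\begin{proof}
Let $\eps\colon c\to\one$ be the coreflection of $\one$ into $\gen S$. Thus $c\in\gen S$, and
$\Map(x,\eps)$ is invertible for all $x\in\gen S$. By Lemma~\ref{recognize}, it suffices to show
that $s\otimes\eps$ is invertible for $s\in S$.

If $s$ is dualizable, then $\Map(v,s^\vee\otimes\eps)\simeq\Map(v\otimes s,\eps)$ is invertible for
all $v$. So $s^\vee\otimes\eps$ is invertible. Hence so is $s\otimes\eps$, because $s$ is a retract
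of $s\otimes s^\vee\otimes s$.

If $s$ is coidempotent, then $\Map(x,s\otimes\eps)\simeq\Map(x,\eps)$ is invertible for all
$x\in\gen s$. Since $s\otimes\eps$ is a map in $\gen s$, it is invertible.
\end{proof}

The frame operations can now be read off from generators. In particular, we recover Aoki's theorem
that $\cIdem$ takes values in frames.

\begin{cor}\label{formulas}
Let $\gen{S_i}$, $\gen S$ and $\gen T$ be smashing ideals. In $\cIdem(\V)$ we have
\[
\bigvee_i\gen{S_i}=\Bigl\langle\,\bigcup_iS_i\Bigr\rangle,\qquad
\gen S\wedge\gen T=\gen S\cap\gen T=\gen{S\otimes T}.
\]
A morphism $f\colon\V\to\mathcal W$ induces a map $f_*$ on smashing ideals, given by $c\mapsto fc$ on
coidempotents, and $f_*\gen S=\gen{fS}$. Consequently $\cIdem(\V)$ is a frame and $f_*$ is a frame map.
\end{cor}

\begin{proof}
The ideal $\gen{\bigcup_iS_i}$ is generated by the coidempotents of the $\gen{S_i}$. It is smashing by
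Proposition~\ref{key}, so it is the join.

Write $\gen S=\gen c$ and $\gen T=\gen d$ with $c,d$ coidempotent. Clearly
$\gen{S\otimes T}\subset\gen S\cap\gen T$. Conversely, the tensor product preserves colimits in each
variable, so it carries $\gen S\times\gen T$ into $\gen{S\otimes T}$. If $v\in\gen S\cap\gen T$, then
$v\simeq c\otimes v$ therefore lies in $\gen{S\otimes T}$. In particular the intersection is
$\gen{c\otimes d}$, which is smashing, so it is the meet.

The preimage of an ideal under $f$ is an ideal, so $f\gen S\subset\gen{fS}$ and $f\gen c\subset\gen{fc}$.
Hence $\gen{fS}=\gen{fc}$. The last assertion follows from the three formulas.
\end{proof}

\subsection{Functoriality and the classical case}

\begin{proof}[Proof of Theorem~\ref{A}\textup{(1)} and \textup{(2)}]
By Proposition~\ref{key}, the atomic smashing ideals are exactly the $\gen S$ with $S\subset\V^d$.
Dualizable objects include $\one$, are closed under tensor products, and are preserved by symmetric
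monoidal functors. So (1) follows from Corollary~\ref{formulas}.

For (2), consider the order-preserving maps $J\mapsto\gen J$ and $\I\mapsto\I\cap\V^\omega$ between thick
ideals and atomic smashing ideals. We have $\gen{\I\cap\V^\omega}=\I$ since $\I$ is atomic, and
$\gen J\cap\V^\omega=J$ by Theorem~\ref{NT}. Naturality is the formula $f_*\gen J=\gen{fJ}$.
\end{proof}

\subsection{Coherence}

\begin{proof}[Proof of Theorem~\ref{A}\textup{(3)}]
We first show that $\gen g$ is $\kappa$-compact for $g\in G$. Let $(c_\alpha)$ be a $\kappa$-directed family
of coidempotents, with colimit $c\to\one$. The map $c_\beta\otimes c_\alpha\to c_\beta$ is invertible for
$\alpha\ge\beta$, and hence so is $c_\beta\otimes c\to c_\beta$. By Lemma~\ref{recognize}, $c$ is the
coidempotent of $\bigvee_\alpha\gen{c_\alpha}$. If $g$ lies in this join, then
$g\simeq\operatorname{colim}_\alpha(c_\alpha\otimes g)$. Being $\kappa$-compact, $g$ is a retract of some
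$c_\alpha\otimes g$, so it lies in $\gen{c_\alpha}$.

Next, $\V^d\otimes G\subset G$, because $\Map(s\otimes g,-)\simeq\Map(g,s^\vee\otimes-)$ for $s\in\V^d$.
Suppose that $\gen G=\V$. For $S\subset\V^d$, Corollary~\ref{formulas} gives
\[
\gen S=\gen S\wedge\gen G=\bigvee_{s\in S,\ g\in G}\gen{s\otimes g}.
\]
Thus every element of $\cIdem_f(\V)$ is a join of the $\kappa$-compact elements $\gen g$. It follows that the
$\kappa$-compact elements are exactly the $\kappa$-small joins of these. They are closed under binary meets, since
$\gen g\wedge\gen h=\gen{g\otimes h}$.

If $\one$ is $\kappa$-compact, then $\one\in G$. So $\gen G=\V$, and the top element $\gen\one$ is
$\kappa$-compact. For $\kappa=\omega$, spatiality was recalled in Section~\ref{prelim}.
\end{proof}

\section{Recollement}\label{recoll}

In this section we identify the smashing ideals below and above a given one, and deduce Theorem~\ref{B}.

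\subsection{The open and closed parts}

\begin{lem}\label{open}
Let $\I$ be a smashing ideal of $\V\in\CAlgPr$, with coidempotent $c$. The smashing ideals of $\I$ are the
smashing ideals of $\V$ contained in $\I$, and $c\otimes-\colon\V\to\I$ induces the map $\K\mapsto\K\wedge\I$.
\end{lem}

\begin{proof}
For $x\in\I$ and $v\in\V$ we have $v\otimes x\simeq(c\otimes v)\otimes x$. So a subset of $\I$ generates the
same ideal in $\I$ as in $\V$. For $d\in\I$ we have $\Map(d,c)\simeq\Map(d,\one)$ and $d\otimes c\simeq d$. So the
coidempotents of $\I$ are the coidempotents of $\V$ that lie in $\I$. The last claim is
$\gen{c\otimes d}=\gen c\wedge\gen d$, for $d$ a coidempotent of $\V$.
\end{proof}

Now let $\C\in\CAlgPr$ be prestable. Equivalently, $\C$ is a full subcategory of a stable $\infty$-category,
closed under finite colimits and extensions \cite[\S C.1.2]{SAG}. A map in $\C$ is invertible exactly when its
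cofiber vanishes. So a map $e\to\one$ with cofiber $R_e$ is coidempotent if and only if $e\otimes R_e=0$, and then
\begin{equation}\label{ann}
\gen e=\{v\mid R_e\otimes v=0\}.
\end{equation}
Fix a coidempotent $c$, and put $\I=\gen c$ and $R=R_c$. Since $c\otimes R=0$, the object $R$ is an idempotent
algebra. The quotient $\C/\I=\mathrm{Mod}_R(\C)$ is the full subcategory of those $v$ with $v\simeq R\otimes v$, that
is, with $c\otimes v=0$. Its colimits and binary tensor products are those of $\C$, so \eqref{ann} holds in it too.
The quotient functor is $L=R\otimes-$.

\begin{lem}\label{closed}
The map $L_*$ restricts to an isomorphism $\cIdem(\C)_{\ge\I}\simeq\cIdem(\C/\I)$, and $L_*\K=L_*(\K\vee\I)$ for
every smashing ideal $\K$.
\end{lem}

\begin{proof}
The second claim holds because $L_*\I=0$. Since $L_*$ preserves meets, it remains to show that the restriction
is bijective.

Let $e$ be a coidempotent with $\gen e\supset\I$. Then $c\otimes R_e=0$, so the cofiber $LR_e$ of $Le\to R$ is $R_e$
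itself. By \eqref{ann}, $Le$ determines $\gen e$. This proves injectivity.

Conversely, let $d\to R$ be a coidempotent of $\C/\I$, with cofiber $R'$. Form $e=d\times_R\one$ in the ambient stable
category. There is a cofiber sequence $c\to e\to d$, so $e\in\C$, and the cofiber of $e\to\one$ is $R'$. Both
$c\otimes R'$ and $d\otimes R'$ vanish, so $e\otimes R'=0$ and $e$ is coidempotent. By \eqref{ann}, $\gen e$ contains
$c$ and $L_*\gen e=\gen d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\textup{(1)}]
Combine Lemmas~\ref{open} and~\ref{closed} with Lemma~\ref{artin}.
\end{proof}

\subsection{Atomic recollement and the telescope conjecture}

In this subsection $\C$ is stable and compactly-rigidly generated.

\begin{lem}\label{lift}
Let $\I$ be an atomic smashing ideal of $\C$, and let $\K$ be any smashing ideal.
\begin{enumerate}
\item If $\K\subset\I$, then $\K$ is atomic in $\C$ if and only if it is atomic in $\I$.
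\item If $\K\supset\I$, then $\K$ is atomic in $\C$ if and only if $L_*\K$ is atomic in $\C/\I$.
\end{enumerate}
\end{lem}

\begin{proof}
Both ``only if'' statements follow from Theorem~\ref{A}(1).

(1) Write $\I=\gen S$ with $S\subset\C^\omega$, and $\K=\gen T$ with $T\subset\I^d$. Then $\K=\I\wedge\K=\gen{S\otimes T}$.
Let $s\in S$ and $t\in T$, and let $t^\vee$ be the dual of $t$ in $\I$. For $v\in\C$ we have
\[
\Map(s\otimes t,v)\simeq\Map(s\otimes t,c\otimes v)\simeq\Map(s,t^\vee\otimes v).
\]
So $s\otimes t$ is compact in $\C$, and hence dualizable.

(2) Write $L_*\K=\gen T$ with $T\subset(\C/\I)^d$. The unit of $\C/\I$ is compact, so each $t\in T$ is compact. By
Theorem~\ref{NT} there are $x_t\in\C^\omega$ with $Lx_t\simeq t\oplus\Sigma t$. The atomic ideal
$\I\vee\gen{x_t\mid t\in T}$ has the same image under $L_*$ as $\K$. By Lemma~\ref{closed} it equals $\K$.
\end{proof}

The next result replaces the comparison of gluing functors. It assumes nothing about the two ideals separately.

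\begin{prop}\label{split}
Let $\K$ and $\K'$ be smashing ideals of $\C$. If $\K\wedge\K'$ and $\K\vee\K'$ are atomic, then so are $\K$ and $\K'$.
\end{prop}

\begin{proof}
Let $L$ be the quotient functor for the atomic ideal $\K\wedge\K'$, and let $e$ and $e'$ be the coidempotents of $L_*\K$
and $L_*\K'$. Then $e\otimes e'=0$. By Lemma~\ref{recognize}, $e\oplus e'$ is the coidempotent of $L_*(\K\vee\K')$. This
ideal is generated by a set $S$ of dualizable objects, and each $s\in S$ splits as
\[
s\simeq(e\otimes s)\oplus(e'\otimes s).
\]
So $e\otimes s$ is dualizable, and $L_*\K=\gen e\wedge\gen S=\gen{e\otimes S}$ is atomic. By Lemma~\ref{lift}(2), $\K$ is
atomic. The same argument applies to $\K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\textup{(2)} and \textup{(3)}]
By Lemma~\ref{lift}, the two isomorphisms in (1) restrict to the atomic subframes. Applying Lemma~\ref{artin} to
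$\cIdem_f(\C)$, with its own Heyting implication, gives (2). It also follows that the telescope conjecture passes from $\C$
to $\I$ and $\C/\I$. Conversely, suppose that it holds for $\I$ and $\C/\I$, and let $\K$ be a smashing ideal of $\C$. Then
$\K\wedge\I$ and $\K\vee\I$ are atomic by Lemma~\ref{lift}, so $\K$ is atomic by Proposition~\ref{split}.
\end{proof}

\part{Chromatic Applications}

\section{The Smashing Frame of Spectra}\label{chrom}

In this section we prove Theorem~\ref{C}.

\subsection{Smashing ideals at a prime}

Fix a prime $p$, and put $K(0)=H\Q$ and $K(\infty)=H\Fp$. We use the following standard facts.
\begin{itemize}[itemsep=0pt]
\item \emph{Nilpotence} \cite[Theorem~3]{HS98}. A $p$-local ring spectrum that is $K(n)$-acyclic for all
$0\le n\le\infty$ is zero.
\item \emph{Periodicity} \cite[Theorem~9]{HS98}. There are finite $p$-local spectra $F(n)$ of type $n$, with
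$F(0)=\Sph_{(p)}$ and $F(n+1)$ the cofiber of a $v_n$-self map of $F(n)$. The telescope of this map is $T(n)$.
\item The finite localization $L_n^f$ has kernel $\gen{F(n+1)}$, and $L_n^fF(n)\simeq T(n)$
\cite{Mil92}, \cite[Lecture~28]{Lur10}.
\item For any $X$, the spectrum $K(n)\otimes X$ is a sum of shifts of $K(n)$. Morava $E$-theory $E_n$ is $K(n)$-local.
The spectra $H\mathbb Z_p$ and $\Sph/p$, being connective and $p$-complete, are $H\Fp$-local \cite{Bou79}.
\end{itemize}
The smashing ideals $\U_n=\gen{F(n)}$ form a chain
\[
\Sp_{(p)}=\U_0\supsetneq\U_1\supsetneq\U_2\supsetneq\cdots.
\]
The inclusions are strict because $K(n)$ annihilates $F(n+1)$ but not $F(n)$.

\begin{lem}\label{chromatic}
Let $\I$ be a smashing ideal of $\Sp_{(p)}$, with coidempotent $c$.
\begin{enumerate}
\item If $\I\ne\Sp_{(p)}$, then $c\otimes H\Q=0$.
\item If $\I\ne0$, then $\U_n\subset\I$ for some $n$.
\end{enumerate}
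\end{lem}

\begin{proof}
Let $R=R_c$. Call a $p$-local spectrum $X$ \emph{local} if $c\otimes X=0$, or equivalently if $\Map(Y,X)$ is contractible
for all $Y\in\I$. By the first description the local spectra form an ideal, and by the second they are closed under products.
Put
\[
A=\{\,0\le n\le\infty\mid R\otimes K(n)\ne0\,\}.
\]
If $n\in A$, then a shift of $K(n)$ is a retract of the local spectrum $R\otimes K(n)$, so $K(n)$ is local. Thus $\I$
consists of $K(n)$-acyclic spectra, and \emph{every $K(n)$-local spectrum is local}.

(1) The ring spectrum $R$ is nonzero, so by nilpotence there is some $n\in A$. Let $X$ be $H\Q$, $E_n$ or $H\mathbb Z_p$,
according as $n=0$, $0<n<\infty$ or $n=\infty$. Then $X$ is local, and $X\otimes H\Q$ is a nonzero sum of shifts of $H\Q$.
Hence $H\Q$ is local.

(2) First, $\infty\notin A$. Otherwise $\Sph/p$ would be local, and $H\Q$ would be local by (1). Then
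$c\otimes\Sph/p=0=c\otimes H\Q$, which forces $c=0$.

Next, $A$ is finite. Otherwise consider the local spectrum
\[
Z=\operatorname{cofib}\Bigl(\,\bigoplus_{0<n\in A}K(n)\longrightarrow\prod_{0<n\in A}K(n)\Bigr).
\]
For fixed $k\ne0$, the group $\pi_kK(n)$ vanishes as soon as $2p^n-2>|k|$. So $\pi_*Z$ is concentrated in degree $0$, where it
is the nonzero $\Fp$-vector space $\prod\Fp/\bigoplus\Fp$. Thus $H\Fp$ is a retract of $Z$ and is local. This contradicts
$\infty\notin A$.

Choose $n$ larger than every element of $A$. The ring spectrum $R\otimes F(n)\otimes F(n)^\vee$ is $K(m)$-acyclic for $m<n$
because $F(n)$ is, and for $n\le m\le\infty$ because $R$ is. By nilpotence it is zero. Since $F(n)$ is a retract of
$F(n)\otimes F(n)^\vee\otimes F(n)$, we get $R\otimes F(n)=0$. By \eqref{ann}, $F(n)\in\I$.
\end{proof}

\subsection{The prime decomposition}

\begin{proof}[Proof of Theorem~\ref{C}\textup{(1)}]
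Both maps are injective by \eqref{ann}, since a spectrum vanishes if all its $p$-localizations do.

Let $(\I_p)_p$ be a family of smashing ideals with a common rationalization. If that rationalization is $\Sp_\Q$, then
$\I_p=\Sp_{(p)}$ for all $p$ by Lemma~\ref{chromatic}(1). The family is then the image of the atomic ideal $\Sp$.

Otherwise every $X\in\I_p$ is $p$-local with $X[1/p]=0$. We choose a generating set $S_p$ of $\I_p$ as follows.
\begin{itemize}[itemsep=0pt]
\item In general, take $S_p=\{c_p\}$, where $c_p\to\Sph_{(p)}$ is the coidempotent of $\I_p$. As $p$ acts invertibly on the
cofiber of $\Sph\to\Sph_{(p)}$, this map lifts to $c_p\to\Sph$. The lift is coidempotent in $\Sp$, because
$c_p\otimes\Sph\simeq c_p\otimes\Sph_{(p)}$.
\item If all the $\I_p$ are atomic, take $S_p$ to consist of compact objects of $\Sp_{(p)}$. The identity of each $s\in S_p$
is killed by some $p^k$. So $s$ is a retract of $s\otimes\Sph/p^k$, which lies in the thick subcategory generated by $\Sph/p^k$.
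Hence $s$ is dualizable in $\Sp$.
\end{itemize}
By Proposition~\ref{key}, $\gen{\bigcup_pS_p}$ is a smashing ideal of $\Sp$, and it is atomic in the second case.
Localization at $p$ fixes $S_p$ and kills $S_q$ for $q\ne p$. So this ideal maps to $(\I_p)_p$.
\end{proof}

\subsection{The monochromatic layers}

We first recall the standard model for $\Sp_{T(n)}$; compare \cite[\S3]{Bou01}. Let $u_n$ be the coidempotent of $\U_n$, and
let $\mathcal M_n$ be the smashing ideal of $\Sp_{(p)}/\U_{n+1}=L_n^f\Sp$ induced by $\U_n$. Consider the symmetric monoidal composite
\[
\Sp_{(p)}\longrightarrow L_n^f\Sp\longrightarrow\mathcal M_n,\qquad X\longmapsto u_n\otimes L_n^f\Sph\otimes X.
\]
Both functors have fully faithful right adjoints; for the second, this is because it has a fully faithful left adjoint. Since
$\gen{u_n}=\gen{F(n)}$, the composite kills $X$ exactly when $F(n)\otimes L_n^f\Sph\otimes X\simeq T(n)\otimes X$ vanishes. It
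is therefore the localization $L_{T(n)}$. By Lemmas~\ref{open} and~\ref{closed},
\begin{equation}\label{interval}
\Idem(\Sp_{T(n)})\simeq[\U_{n+1},\U_n]\subset\Idem(\Sp_{(p)}),
\end{equation}
and $L_{T(n)}$ induces the map $\I\mapsto(\I\vee\U_{n+1})\wedge\U_n$.

\begin{proof}[Proof of Theorem~\ref{C}\textup{(2)} and \textup{(3)}]
Suppose that $\I,\J\in\Idem(\Sp_{(p)})$ have the same image in every interval \eqref{interval}. We claim that
\[
\I\vee\U_n=\J\vee\U_n\qquad\text{for all }n.
\]
This is clear for $n=0$. If it holds for $n$, then $\I\vee\U_{n+1}$ and $\J\vee\U_{n+1}$ have the same join with $\U_n$. By
assumption they have the same meet with $\U_n$, so they are equal by Lemma~\ref{artin}.

If $\I$ and $\J$ are both nonzero, then they both contain $\U_n$ for large $n$ by Lemma~\ref{chromatic}(2), and the claim gives
$\I=\J$. If, say, $\I=0$ and $\J\ne0$, then for large $n$ we get $\U_n\subset\J\vee\U_{n+1}=\U_{n+1}$, which is false. This
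proves the $p$-local embedding. Since $\Sp_{T(0)}=\Sp_\Q$, combining it with (1) gives the rest of (2).

If all the frames $\Idem(\Sp_{T(n)})$ are spatial, then (2) exhibits $\Idem(\Sp)$ as a subframe of a spatial frame. Conversely,
$\Idem(\Sp_{(p)})$ is an interval in $\Idem(\Sp)$ by Lemma~\ref{closed}, and $\Idem(\Sp_{T(n)})$ is an interval in
$\Idem(\Sp_{(p)})$ by \eqref{interval}. So these frames are spatial whenever $\Idem(\Sp)$ is.
\end{proof}

\end{document}
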